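\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\title{Subexponential algorithm for counting prime alternating knots and prime alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The number of prime alternating knots with $n$ crossings can be computed exactly in time $\exp(C\sqrt n\log n)$. The same bound holds for prime alternating links with any given number of components, whether or not mirror images are identified.
\end{abstract}

\section{Introduction}
A knot or link is alternating if it has a diagram in which each component passes over and under in turn. It is prime if it is nontrivial, not split and not a connected sum. Let $L(n,c)$ be the number of prime alternating links with crossing number $n$ and $c$ components. As in the usual tables, links are unoriented and mirror images are identified. Thus $L(n,1)=1,1,2,3,7,18,41,123$ for $n=3,\ldots,10$. The problem of finding these numbers goes back to Tait, Kirkman and Little; see \cite{HTW} for its history.

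Sundberg and Thistlethwaite \cite{ST} proved that $\sum_cL(n,c)$ has exponential growth rate $(101+\sqrt{21001})/40\approx6.15$. Much less is known for knots. It is conjectured that $L(n,1)\sim B\mu^nn^{\gamma-3}$ with $\gamma=-(1+\sqrt{13})/6$ \cite{SZ}, and no formula for $\mu$ is known.

The known values of $L(n,1)$ come from generating the knots one by one, which takes exponential time because there are exponentially many of them \cite{ES}. Hoste, Thistlethwaite and Weeks \cite{HTW} reached $n=16$ in this way, and Rankin, Flint and Schermann \cite{RFS} reached $n=22$ with a method that was later run slightly further. Counting without listing has been achieved for tangles, which are a rooted version of links. If the number of strands is ignored, their generating function is algebraic \cite{ST}. To control the number of strands, Jacobsen and Zinn-Justin \cite{JZ} used a transfer matrix with exponentially many states. Tangle counts do not directly give $L(n,c)$, since the number of tangles arising from a link depends on its flypes and its symmetries. There are also recent general-purpose algorithms that evaluate networks with $N$ wires in time $2^{O(N/\sqrt{\log N})}$ (see \cite{ALSX}). Even with an encoding of linear size, that bound would not give time $\exp(n^{1-\epsilon})$.

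Our starting point is Zbarsky's algorithm for self-avoiding walks \cite{Zbarsky}. He observed that a sparse object must cross one of $k$ interleaved families of cuts only a few times, that a transfer matrix can be made to stop only at those cuts, and that inclusion-exclusion over the families corrects the overcounting. Here there is no lattice, so the cuts will be distance levels inside the diagram being counted, as in Baker's method \cite{Baker}. Related layerings were used to count patterns in a given planar graph \cite{Nederlof} and triangulations of a given point set \cite{MM}.

In Section~\ref{sec:poly}, we count Conway's basic polyhedra \cite{Conway}, filled with tangles and taken up to isomorphism. In Section~\ref{sec:knots}, we deduce the main result: \emph{a deterministic algorithm computes $L(n,c)$ for all $c$ in time $\exp(C\sqrt n\log n)$, where $C$ is an absolute constant}. We also prove this with mirror images distinguished, which gives the number of amphichiral prime alternating knots. Section~\ref{sec:opt} contains remarks on practical use.

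As far as we know, this is the first algorithm that determines $L(n,1)$ in less time than it takes to list the knots. Three difficulties have no counterpart for walks on a lattice. Diagrams must be identified under flypes. They can have symmetries, some of which have the projective plane as quotient. Finally, the polyhedra are defined by the absence of small cuts, which is not a local condition.

\section{Better algorithm for polyhedra}\label{sec:poly}
In this section we solve two counting problems, (I) and (II) below, in time $\exp(C\sqrt n\log n)$. The value of $C$ is not optimized.

\paragraph{Shadows and flags.}
A \emph{shadow} is a connected 4-regular multigraph embedded in the sphere, up to homeomorphisms of either orientation. It is \emph{prime} if it has at least two vertices and no edge cut of size 2. A \emph{polyhedron} is a prime shadow with at least four vertices in which every edge cut of size 4 consists of the edges at one vertex.

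A \emph{flag} is a half-edge together with one of its sides, so a shadow with $V$ vertices has $8V$ flags. Three fixed-point-free involutions act on them: $s_0$ moves to the other end of the edge, $s_1$ moves across the corner to the next half-edge, and $s_2$ changes the side. The edges, vertices and faces are the orbits of $\langle s_0,s_2\rangle$, $\langle s_1,s_2\rangle$ and $\langle s_0,s_1\rangle$. Conversely, suppose three fixed-point-free involutions act transitively on $8V$ points, and the first two kinds of orbits have sizes 4 and 8. Then they describe a 4-regular map on a closed surface. By Euler's formula this map has at most $V+2$ faces, with equality exactly for the sphere. Automorphisms are the permutations commuting with the $s_i$, and they act freely on flags.

\paragraph{The two problems.}
Let $D$ be the symmetry group of a square. A \emph{type} is one of the three pairings of its corners: horizontal, vertical or diagonal. Let $\mathcal X$ be a set on which $D$ acts, whose elements have a \emph{size} (at least 1), a number of \emph{loops} and a type. The action preserves sizes and loops and transforms types in the natural way. In Section~\ref{sec:knots} the elements will be classes of tangles. For $g\in D$ and a type $\tau$, put
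\[
F^{\mathcal X}_{g,\tau}(x,y)=\sum_{T\in\mathcal X\text{ of type }\tau,\ gT=T}x^{\text{size}(T)}y^{\text{loops}(T)}.
\]
We are given these series up to degree $n$ in $x$, with degree $O(n)$ in $y$ and coefficients of $n^{O(1)}$ bits. All series are truncated at degree $n$ in $x$.

A flag identifies the four half-edges at its vertex with the corners of the square, and $D$ acts simply transitively on the eight flags at a vertex. To \emph{fill} a vertex is to give an element of $\mathcal X$ for one of its flags; changing the flag transforms the element accordingly. The types of the elements join the edges into strands. The size of a filled shadow is the sum of the sizes of the elements. Its loops are its closed strands together with the loops of the elements.
\begin{itemize}
\item[(I)] Compute the generating function $P(x,y)$ of filled polyhedra, up to isomorphism.
\item[(II)] Let $\mathcal P$ be the set of polyhedra with a root flag in which all vertices except the root vertex are filled. The two strands ending at the root vertex define a type, and $D$ acts by moving the root flag. Compute the series $F^{\mathcal P}_{g,\tau}$.
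\end{itemize}

A \emph{configuration} consists of a shadow $\Theta$ with $V$ vertices, a root flag $o$, an automorphism $\phi$ of order $p$, and a $\phi$-invariant choice of a pairing at every vertex. We take configurations up to isomorphism. Consider an orbit of vertices of length $\ell$ and a flag at one of them. Then $\phi^\ell$ moves this flag by some $g\in D$, and the pairing seen from the flag is some type $\tau$. The $\phi$-invariant ways to fill the orbit with this pairing are counted by $F^{\mathcal X}_{g,\tau}(x^\ell,y^\ell)$. The \emph{weight} of the configuration is the product of these series over all orbits, times $y$ for each closed strand.

Let $Z(V,p)$ be the total weight of the configurations in which $\Theta$ is a polyhedron. Each $\Theta$ has $8V/|\mathrm{Aut}\,\Theta|$ rootings, so Burnside's lemma gives
\[
P=\sum_{V\le n}\ \sum_{p\mid 8V}\frac{Z(V,p)}{8V}.
\]
An element of $\mathcal P$ is fixed by $g$ exactly when an automorphism preserving the filling moves $o$ by $g$, and this automorphism is unique. So for (II) we take $V\le n+1$, require that $\phi$ move $o$ by $g$, give the root vertex no pairing and no weight, and sort the result by type. From now on $V\ge4$ and $p$ are fixed.

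\paragraph{The quotient graph.}
Following the quotient method of Liskovets \cite{Liskovets}, let $G$ be the graph whose $N=8V/p$ \emph{nodes} are the $\phi$-orbits of flags. Each $s_i$ induces edges of color $i$. A node that $s_i$ maps to itself gets a \emph{semi-edge}, which we do not count as an edge.

The \emph{level} of a node is its distance from the root node, the orbit of $o$. Each other node has a parent, reached by the edge of least color that goes to a lower level. This defines a spanning tree, and we call the remaining edges \emph{chords}. Lifting the tree from $o$ identifies the flags with pairs $(u,z)$, where $u$ is a node and $z\in\Z_p$, so that
\[
\phi(u,z)=(u,z+1),\qquad s_i(u,z)=(s_iu,\ z+\omega_i(u)).
\]
The \emph{voltages} $\omega_i(u)\in\Z_p$ vanish on tree edges.

Every periodic homeomorphism of the sphere is conjugate to an orthogonal map \cite{CK}. We need two consequences. First, the quotient of the sphere by $\phi$ is a sphere, a disc or a projective plane. Second, all but at most two faces of $\Theta$ have stabilizers of order at most 2 in $\langle\phi\rangle$. Indeed, the orientation-preserving powers of $\phi$ form a subgroup of index at most 2, and they are rotations about a single axis.

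\paragraph{Choosing the cuts.}
Let $k=\lceil\sqrt n\,\rceil$ and $q=\lfloor 3N/(2k)\rfloor$. Let $E_j$ be the set of edges of $G$ between levels $j-1$ and $j$. Call a residue $\alpha\in\Z_k$ \emph{good} if $|E_j|\le q$ for all $j\equiv\alpha\pmod k$. The sets $E_j$ are disjoint and $G$ has at most $3N/2$ edges, so some residue is good. As in \cite{Zbarsky}, it follows that
\begin{equation}\label{eq:ie}
Z(V,p)=\sum_{\emptyset\ne K\subseteq\Z_k}(-1)^{|K|+1}Z_K,
\end{equation}
where $Z_K$ is the contribution of the configurations for which all residues in $K$ are good. Fix $K$ and consider only such configurations. Cutting between levels $j-1$ and $j$ for every $j\ge1$ with residue in $K$ divides $G$ into \emph{bands} of at most $k$ levels.

\paragraph{Ordering the nodes.}
We now put the nodes on a line and call each edge \emph{wide} or \emph{narrow}, so that
\begin{itemize}
\item[(a)] no two wide edges cross, meaning that none have ends $i<j$ and $i'<j'$ with $i<i'<j<j'$;
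\item[(b)] at most $w=2q+6k+9$ narrow edges pass over any gap between consecutive nodes.
\end{itemize}

Order the colors cyclically as $0,1,2$ at even levels and as $2,1,0$ at odd levels. At a non-root node, the two colors following that of the parent edge are its left and right directions. At the root, color 0 is left and colors 1 and 2 are both right. Number the nodes in \emph{in-order}: first the left subtree, then the node, then the right subtree or subtrees. Walking around the tree lists the ends of the chords in a linear order, which we call the \emph{tour}. We set aside the chords at the root. Along the tour, the numbers of the nodes carrying the remaining chord ends never decrease.

The flags are the triangles of the barycentric subdivision of $\Theta$. So $G$ is drawn on the quotient surface, dual to a triangulation in which neighboring triangles are mirror images. With our cyclic orders, an edge therefore reverses orientation exactly when its ends have the same level. Call such a chord \emph{twisted}. Contracting the tree turns the chords into closed curves through one point, and the twisted ones are the one-sided curves. Two of these curves have odd intersection number exactly when their ends interlace in the tour. On a sphere, disc or projective plane, this happens exactly when both are one-sided. Hence \emph{two chords interlace if and only if both are twisted}.

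The twisted chords thus appear in the tour as $a_1,\ldots,a_t,b_1,\ldots,b_t$, with $a_i$ joined to $b_i$. An untwisted chord has either all or none of these ends between its own two ends. So if we reverse the part of the tour from $b_1$ to $b_t$, no two chords interlace. Let $r_1\le r_2$ be the numbers of the nodes carrying $b_1$ and $b_t$, with $r_1=r_2=0$ if $t=0$. Obtain \emph{new numbers} by reversing the interval $[r_1,r_2]$. Call a chord \emph{special} if it meets the root or one of the nodes numbered $r_1,r_2$. There are at most 9 special chords. For the ends of the other chords, the new numbers never decrease along the modified tour, so these chords do not cross in the new numbering.

Finally, sort the nodes by band, and within a band by new number. This assigns \emph{positions} $1,\ldots,N$. The wide edges are the non-special chords with both ends in one band, and (a) is now clear.

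For (b), a gap is passed by at most $2q$ edges between different bands and at most 9 special chords. It remains to count the tree edges inside one band. An initial segment of the new numbering is bounded by at most three gaps of the in-order numbering. The subtrees rooted at one level occupy disjoint intervals of that numbering, so each of its gaps is passed by at most two tree edges between any two consecutive levels. This gives at most $6k$ edges and proves (b).

\paragraph{Codes.}
Next we describe each configuration by exactly one sequence of short records whose correctness can be checked locally, in the manner of a proof labeling scheme \cite{KKP}. We treat each pair $r_1,r_2$ separately and identify nodes with their positions. The \emph{record} of position $u$ has $O(\log n)$ bits and contains the following entries, listed with their checks.
\begin{enumerate}
\item The three neighbors and voltages of $u$. The two ends of an edge must name each other and have opposite voltages. A semi-edge must have voltage $p/2$, with $p$ even. The edge and vertex orbits of flags must have sizes 4 and 8.
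\item The level of $u$. Levels of neighbors differ by at most 1, and every node of positive level has a neighbor of lower level. Tree edges must have voltage 0.
\item The size of the subtree of $u$, the least in-order number in it, and the in-order number of $u$. These must satisfy their defining recursions along the tree. The larger end of each twisted chord not at the root must have its number in $[r_1,r_2]$. Unless $r_1=r_2=0$, the nodes numbered $r_1$ and $r_2$ must be such ends. The pairs (band, new number) must strictly increase from each position to the next.
\item The pairing seen from the flags $(u,z)$. It must be consistent around each vertex. For (II), we make the changes at the root vertex described above.
\item A position $\lambda(u)\le u$, a divisor $e(u)$ of $p$, and a residue $c(u)$ modulo $e(u)$, with $c(u)=0$ if $\lambda(u)=u$. The \emph{name} of the flag $(u,z)$ is $(\lambda(u),\,e(u),\,z+c(u)\bmod e(u))$. Names must be preserved by $s_0$ and $s_1$.
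\item Four running totals over the positions up to $u$. The first is the number of edges passing over the next gap, which must be at most $q$ wherever the band changes. The others are the number of nodes of level 0, the greatest common divisor of $p$ and the voltages, and the sum of $e(v)$ over the nodes with $\lambda(v)=v$. These three must end at $1$, $1$ and $V+2$.
\end{enumerate}
A \emph{code} is a sequence of records passing all checks.

We claim that codes correspond bijectively to configurations with the given $K,r_1,r_2$. A configuration gives a code if we let $\lambda(u)$ be the least node reachable from $u$ using colors 0 and 1, let $e(u)$ be the number of faces in the corresponding orbit, and choose $c(u)$ so that names are constant on faces.

Conversely, take a code. The levels show that $G$ is connected and that they are the true distances. The voltages generate $\Z_p$, so the involutions act transitively and describe a 4-regular map. The flags over nodes with $\lambda(v)=v$ exhibit $V+2$ different names. Each face has just one name, and there are at most $V+2$ faces. Hence the surface is a sphere and these names correspond bijectively to the faces. In particular, $\lambda(u)$ is reachable from $u$ using colors 0 and 1, and this forces $\lambda,e,c$ to have the values above. All other entries, and the order of the positions, are forced by their checks. This proves the claim.

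Let $G^+$ be $G$ with extra edges between consecutive positions. The \emph{view} of a position consists of the positions within distance 8 in $G^+$ and their records. It has $O(\log n)$ bits and suffices for all the checks there. It also determines the weight of the vertex orbit containing that node, and we charge this weight to the least node of the orbit. Instead of records we may guess views, provided that the views at the two ends of every edge agree on the ball of radius 7 about each end. By induction on the radius, all views are then true. The \emph{tag} of an edge of $G^+$ is its color together with the views at its two ends.

\paragraph{Signatures.}
Two tasks are not local: counting the strands, and testing whether $\Theta$ is a polyhedron. For the second, let $Q$ be the dual graph of $\Theta$, with adjacency matrix $M$ and degrees $d_f$. It is a bipartite plane multigraph with $2V$ edges, and its cycles are the minimal edge cuts of $\Theta$. So $\Theta$ is prime exactly when $Q$ is simple, that is, when $\tr M^2=4V$. In that case $\tr M^4=8c_4+2\sum_fd_f^2-4V$, where $c_4$ is the number of 4-cycles of $Q$. The vertices of $\Theta$ give $V$ distinct 4-cycles, and $\Theta$ is a polyhedron when there are no others. The test is therefore
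\begin{equation}\label{eq:test}
\tr M^2=4V\qquad\text{and}\qquad \tr M^4=4V+2\sum_fd_f^2.
\end{equation}

Let $S$ be a set of positions with $O(w)$ edges of $G^+$ leaving it. Its \emph{signature} has two parts.

For the first part, join two flags if they lie on the same edge of $\Theta$ or on paired half-edges. The components of this graph are the strands. A flag over $S$ is \emph{open} if it is joined to a flag not over $S$, or, in problem (II), if it lies at the root vertex. We record how the open flags are partitioned by the components of the subgraph induced on the flags over $S$. A component with no open flag is a closed strand, and it contributes a factor $y$ to the weight.

For the second part, let each edge of $\Theta$ be owned by the least node under its four flags. Let $Q_S$ consist of the duals of the edges owned by $S$. A face is \emph{open} if some but not all of its edges are owned by $S$. Referring to faces by their names, we record:
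\begin{itemize}
\item for open faces $f,f'$ and $j\le3$, the number $W_j(f,f')$ of walks of length $j$ from $f$ to $f'$ in $Q_S$ with no open interior vertex;
\item for each open face $f$, the analogous number $W_4(f,f)$ and the degree of $f$ in $Q_S$;
\item the numbers of closed walks of lengths 2 and 4 in $Q_S$ that avoid open faces, and the sum of the squared degrees in $Q_S$ of the faces that are not open.
\end{itemize}
An open face has two consecutive edges of which exactly one is owned by $S$. So the open faces and open flags, apart from those at the root vertex, can be read from the tags of the edges leaving $S$. They form $O(w)$ orbits under $\phi$.

Suppose $S$ is a disjoint union of at most three such sets. Then its signature can be computed in polynomial time from their signatures and tags. For the first part, add the joins between the pieces, which involve only open flags, and merge blocks. For the second part, let $B$ be the set of faces open in at least one piece. A face of $B$ is open in every piece that owns one of its edges, and any other face has edges in at most one piece. Cutting a walk at its visits to $B$ therefore splits it into segments, each counted by some $W_j$ of one piece. A segment of length 4 arises only from a closed walk that visits $B$ once. So all the new numbers are sums of products of old ones. When $S$ contains every position, the signature decides \eqref{eq:test}, and in problem (II) it gives the type.

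We claim that \emph{for a code, the signature of $S$ has a description of $O(w\log n)$ bits}, from which it can be recovered in polynomial time. The partition of the open flags is invariant under $\phi$, so it is described by one triple like $(\lambda,e,c)$ for each orbit. The only remaining difficulty is that $W_2$ and $W_3$ may have many nonzero entries. We use a closure argument of a kind familiar from kernelization \cite{Drange}.

Let $B_0$ be the set of open faces, so that $|B_0|=O(pw)$. Let $B_1$ be the set of other faces with at least three distinct neighbors in $B_0$ in the graph $Q_S$. A simple bipartite planar graph has at most twice as many edges as vertices, so $|B_1|\le2|B_0|$. Put $B'=B_0\cup B_1$. For $f,f'\in B'$, let $W'_j(f,f')$ count the walks of length $j$ with no interior vertex in $B'$. Cutting walks at their visits to $B_1$ shows that $W_1,W_2,W_3$ are determined by the following entries:
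\[
W'_1\text{ on }B'\times B',\qquad W'_2\text{ on }B'\times B_0,\qquad W'_3\text{ on }B_0\times B_0.
\]
Each face outside $B'$ has at most two neighbors in $B_0$. Contract it into one of them, chosen independently at random, or delete it if there is none. The result is a planar graph on $B'$, with at most $3|B'|$ adjacent pairs. Any pair $f\ne f'$ with a nonzero entry in the list above becomes adjacent with probability at least $1/4$. Hence there are at most $12|B'|=O(pw)$ such pairs.

All of these data are invariant under $\phi$, and all but two faces have orbits of size at least $p/2$. So the faces of $B'$ and the nonzero entries form $O(w)$ orbits. Listing one representative of each, with its value, takes $O(w\log n)$ bits. This proves the claim. Call a signature \emph{short} if it has such a description. We can list all short signatures in advance, and there are $n^{O(w)}$ of them.

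\paragraph{The transfer matrix.}
A \emph{state} consists of an open interval $(i,j)$ of positions, a set of at most $2w+8$ tagged edges leaving it, and a short signature. We store a total weight for each state, starting from the empty intervals and ending with $(0,N+1)$.

To treat a nonempty interval, let $m$ be the largest position in it that is joined to $i$ by a wide edge, or let $m=i+1$ if there is none. This position can be read from the tags. Split the interval into $(i,m)$, $\{m\}$ and $(m,j)$. Sum over all views at $m$ that pass the checks, and all states of the two smaller intervals, such that the tags agree on the edges between the three pieces and give the prescribed edges leaving $(i,j)$. Multiply the stored weights, the weight charged to $m$, and a factor $y$ for each newly closed strand. Add the product to the state with the combined signature, discarding it if that signature is undefined or not short.

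A complete assignment of views determines every split, tag and signature in this recursion, so it is counted at most once. It can be counted only if it passes all checks, and then it comes from a code and its computed signatures are the true ones.

It remains to see that no code is lost. For a code, every wide edge leaving an interval $(i,j)$ of the recursion ends at $i$ or at $j$. Indeed, suppose this holds for $(i,j)$. A wide edge from $(i,m)$ to a position beyond $m$ would cross the wide edge $im$, contrary to (a). A wide edge from $i$ into $(m,j)$ would contradict the choice of $m$. So the property passes to both smaller intervals. By (b), each interval is therefore left by at most $2w$ narrow edges, 6 wide edges and 2 extra edges of $G^+$. Its signature is short by the claim above. Summing the final states that satisfy \eqref{eq:test}, over all $r_1,r_2$, gives exactly $Z_K$.

There are $n^{O(w)}$ states, each is computed from $n^{O(w)}$ terms, and all coefficients have $n^{O(1)}$ bits. There are polynomially many choices of $V,p,r_1,r_2$ and fewer than $2^k$ terms in \eqref{eq:ie}. Since $w=O(k+n/k)=O(\sqrt n)$, both problems are solved in time
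\[
2^kn^{O(w)}\le\exp(C\sqrt n\log n).
\]

\section{Better algorithm for knots and links}\label{sec:knots}
We now obtain $L(n,c)$ for $n\ge3$ from at most $n$ calls to the algorithm of Section~\ref{sec:poly} and polynomial extra work. (The only prime alternating link with fewer crossings is the Hopf link.) The decomposition we use is due to Conway \cite{Conway} and to Bonahon and Siebenmann \cite{BS}, and the normal form for tangles is the one behind \cite{ST}. What we must add is the action of the symmetries.

\paragraph{Flypes.}
A \emph{tangle} is a prime shadow with one vertex deleted and the four loose ends identified, in cyclic order, with the corners of the square. Its size is its number of vertices, which we call crossings. Following strands straight through the crossings gives its type and its loops. Let $h\in D$ be the reflection exchanging top and bottom, and $v$ the one exchanging left and right. The subgroup $D_0=\{1,h,v,hv\}$ preserves all three types.

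A \emph{ring} is a cycle of at least three vertices with every edge doubled. We picture it as a horizontal row closed up around the sphere. Write $(\times,T,U)$ for the ring of length 3 in which one vertex is kept as a crossing and the other two are replaced by tangles $T$ and $U$. A \emph{flype} changes this shadow to $(hT,\times,U)$. Reflecting the whole sphere turns the result into $(T,\times,hU)$, so we may regard either $T$ or $U$ as the part held fixed.

We use two known results.

\medskip\noindent\emph{Classification.} Prime alternating links with crossing number $n$, up to mirror image, correspond bijectively to classes of prime shadows with $n$ vertices under flypes. The components of the link are the closed strands of the shadow. This combines Menasco's criterion for primality \cite{Menasco}, the minimality of reduced alternating diagrams \cite{KMT}, and the flyping theorem of Menasco and Thistlethwaite \cite{MT}.

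\medskip
A \emph{vertex sum} deletes a vertex from each of two shadows and joins the loose ends in cyclic order. Two rings are summed \emph{in line} if the result is again a ring.

\medskip\noindent\emph{Decomposition.} Every prime shadow with at least three vertices is obtained by vertex sums from a unique tree of rings and polyhedra in which no two rings are summed in line. Every such tree gives a prime shadow. Any other expression of the shadow as a tree of rings and polyhedra becomes this one when the rings summed in line are merged. This is Tutte's decomposition of 2-connected graphs \cite{Tutte,CE}, applied to the plane checkerboard graph. Rings correspond to cycles and bonds, and polyhedra to 3-connected simple graphs.

\medskip
We call the vertices of each ring or polyhedron in the tree its \emph{slots}. A slot is either a crossing or holds the tangle formed by a branch of the tree. Given a flype of $(\times,T,U)$, decompose $T$ and $U$ and then merge rings. This shows that the crossing is a slot of a ring of the tree, and that $T$ is a run of consecutive slots next to it. So every flype is a product of \emph{elementary} flypes, each of which exchanges a crossing of a ring with a neighboring slot and applies $h$ to the contents of that slot. In particular, flypes induce isomorphisms of trees. If a node or edge of the tree is marked, any flype at an unmarked ring can be performed with the side containing the mark held fixed.

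\paragraph{Tangles.}
Let $\mathcal X$ be the set of classes of tangles under the flypes that hold the deleted vertex fixed. The group $D$ acts on $\mathcal X$, and size, loops and type are well defined. We sort the classes according to the node of the tree containing the deleted vertex:
\[
\mathcal X=\{\times\}\sqcup\mathcal R\sqcup\mathcal C\sqcup\mathcal P.
\]
Here that node is a horizontal ring for the \emph{rows} $\mathcal R$, a vertical ring for the \emph{columns} $\mathcal C$, and a polyhedron for $\mathcal P$. The single crossing has diagonal type and is fixed by all of $D$. In the polyhedral case every flype takes place inside one slot, so $\mathcal P$ is exactly the set in problem (II).

A row is a sequence of $a$ crossings and $m$ members of $\mathcal Y=\mathcal C\sqcup\mathcal P$, with $a+m\ge2$. Apply $h$ to each member of $\mathcal Y$ once for every crossing to its right, and call the results $T_1,\ldots,T_m$. The data $(a;T_1,\ldots,T_m)$ are unchanged by elementary flypes. They determine the class, because all crossings can be flyped to the left end. Thus they parametrize $\mathcal R$. Define
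\begin{align*}
\eta(T_1,\ldots,T_m)&=(hT_1,\ldots,hT_m),\\
\nu(T_1,\ldots,T_m)&=(vT_m,\ldots,vT_1),\\
\rho(T_1,\ldots,T_m)&=(T_2,\ldots,T_m,h^aT_1).
\end{align*}
Then $h$ acts on rows as $\eta$, and $v$ acts as $\eta^a\nu$. The map $\rho$ will be needed shortly. Elements of $D$ outside $D_0$ exchange rows and columns, so they fix none of them.

Any product of $\eta,\nu,\rho$ has the form $(T_i)\mapsto(g_iT_{\pi(i)})$, where $\pi$ is a permutation and $g_i\in D_0$. A fixed tuple is determined by one entry on each cycle of $\pi$, and that entry must be fixed by the product of the $g_i$ around the cycle. Let variables $u_\tau$ mark the types of the slots. The generating function of the fixed tuples is then
\begin{equation}\label{eq:cycles}
(xu_{\mathrm{diag}})^a\prod_{\text{cycles}}\ \sum_\tau u_\tau^\ell\,F^{\mathcal Y}_{g,\tau}(x^\ell,y^\ell),
\end{equation}
where $\ell$ is the length of the cycle and $g$ is the product around it.

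Suppose $j$ slots have vertical type and $j'$ have diagonal type. If $j\ge1$, the row has vertical type and $j-1$ new loops. If $j=0$, it has no new loops, and its type is diagonal for odd $j'$ and horizontal for even $j'$. Summing \eqref{eq:cycles} over $a$ and $m$ with this rule gives $F^{\mathcal R}_{g,\tau}$ in polynomial time. Conjugating by a quarter turn gives $F^{\mathcal C}_{g,\tau}$.

The tangle in a slot is always smaller than the whole tangle. So we can find the coefficients of $x^s$ in all these series for $s=2,\ldots,n$ in turn, each time solving problem (II) for the classes of size less than $s$. The coefficients count tangles, so they have $n^{O(1)}$ bits.

\paragraph{Removing the root.}
For any group acting on a finite tree, the number of orbits of nodes, plus the number of orbits of edges, minus the number of orbits of directed edges, equals 1 \cite{Otter,BLL}. Apply this to the tree of a prime shadow. The group consists of the tree automorphisms induced by sequences of flypes and homeomorphisms that return the shadow to itself. Summing over flype classes gives
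\begin{equation}\label{eq:otter}
\sum_{n\ge3,\ c}L(n,c)\,x^ny^c=Y_{\mathrm{poly}}+Y_{\mathrm{ring}}+Y_{\mathrm{edge}}-Y_{\mathrm{dir}}.
\end{equation}
The four terms count flype classes of prime shadows with a marked polyhedron, ring, edge and directed edge of the tree. We compute them in this order.

A class with a marked polyhedron is a polyhedron filled from $\mathcal X$, up to isomorphism. So $Y_{\mathrm{poly}}$ is the series $P$ of problem (I).

For a marked ring, cut the ring between two slots, choose a direction along it and an upper side, and read off $(a;T_1,\ldots,T_m)$ as for a row. Now $a+m\ge3$. Changing the upper side applies $\eta$, and reversing the direction applies $\eta^a\nu$. Moving the cut past a crossing applies $\eta$, and moving it past the first member of $\mathcal Y$ applies $\rho$. An elementary flype of the ring leaves the data unchanged if the cut is placed away from it. Conversely, each of $\eta,\nu,\rho$ is realized by such changes, after flyping the crossings out of the way in the case of $\rho$. So for $m\ge1$ the classes are the orbits on $\mathcal Y^m$ of the group generated by $\eta,\nu,\rho$. For $m=0$ there is one class for each $a\ge3$.

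This group has at most $4m$ elements, because $\eta$ is a central involution, $\nu^2=1$, $\rho^m=\eta^a$ and $\nu\rho\nu=\rho^{-1}$. Closing the ring creates $j$ new loops if $j\ge1$. If $j=0$, it creates one when $j'$ is odd and two when $j'$ is even. Burnside's lemma and \eqref{eq:cycles} now give $Y_{\mathrm{ring}}$ in polynomial time.

A directed edge splits the shadow into an ordered pair of tangles $(T,T')$, whose corners we identify across the separating circle. Neither is a single crossing, and they are not both rows or both columns. Joining them creates two new loops if their types agree and one otherwise. The series $Y_{\mathrm{dir}}$ counts the orbits of $D$ on these pairs. The series $Y_{\mathrm{edge}}$ counts the orbits of $D\times\Z_2$, where $\Z_2$ exchanges $T$ and $T'$.

A pair is fixed by $g$ when both entries are, so these pairs are counted by products of the known series. The pairs fixed by $g$ combined with the exchange are those of the form $(T,gT)$ with $g^2T=T$. Such a pair is allowed if $T\in\mathcal P$, or if $T\in\mathcal R\sqcup\mathcal C$ and $g\notin D_0$. These pairs are counted by the corresponding series $F_{g^2,\tau}(x^2,y^2)$, times $y^2$ if $g\tau=\tau$ and times $y$ otherwise. Burnside's lemma gives the last two terms of \eqref{eq:otter}.

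For example, no polyhedron contributes to knots with at most six crossings. For $n=4,5,6$ the remaining three terms give $1+1-1=1$, $3+1-2=2$ and $7+5-9=3$, in agreement with the tables.

\paragraph{Mirror images.}
To distinguish mirror images, shade the faces of an alternating diagram that the overstrands sweep when turned counterclockwise. This is one of the two checkerboard shadings, and taking the mirror image switches it. By the flyping theorem, prime alternating links up to isotopy correspond to flype classes of shaded prime shadows, where homeomorphisms must preserve the shading.

The set $\mathcal X$ is unchanged, and \eqref{eq:otter} needs three modifications. The ring term is doubled, since all symmetries of a ring preserve the shading. In the two edge terms we place the square with its top face shaded, which replaces $D$ by $D_0$. In problem (I) we add to each record a bit that is preserved along colors 0 and 1 and flipped along color 2. This counts a configuration twice if $\phi$ preserves the shading and not at all otherwise, as Burnside's lemma requires. If the resulting count is $L^+(n,c)$, then the number of amphichiral links is $2L(n,c)-L^+(n,c)$.

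In both versions we call the algorithm of Section~\ref{sec:poly} at most $n$ times, so after adjusting $C$ the total running time is
\[
\exp(C\sqrt n\log n).
\]

\section{Optimization considerations}\label{sec:opt}
We have not implemented the algorithm, and in its present form it would not beat direct generation near the current records. The constant $C$ is large, and the memory required is comparable to the running time. Much of the cost comes from treating all symmetries in the same way. The largest graphs $G$ occur for $p=1$. There one could use vertices in place of flags, and there are no voltages, semi-edges or twisted chords. The views could also be replaced by the few entries that each check actually reads. For large $p$ the graph $G$ is small, and listing all possibilities may be quicker.

The factor $\log n$ in the exponent comes from storing positions and face names explicitly. Planarity restricts how the edges leaving an interval can be connected, so a more careful encoding might give time $\exp(C\sqrt n)$, but we have not proved this. We also do not know whether $L(n,1)$ can be computed in polynomial time. The method says nothing about non-alternating knots, for which it would need a substitute for the flyping theorem.

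\end{document}
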